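# A Short Correctness Proof of the Annotated Dependency Pair Framework for Almost-Sure Termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** The annotated dependency pair framework of Kassing and Giesl proves almost-sure termination of probabilistic term rewrite systems in a modular way. We give a short, self-contained proof of its correctness, for full and innermost rewriting at once. The proof follows a single line of annotations along a single path of the computation. In this way, soundness of all core processors reduces to one lemma, and the only quantitative argument left is an elementary estimate for the exponential function.

*Keywords:* Dependency Pairs, Probabilistic Term Rewriting, Almost-Sure Termination, Supermartingales

## 1. Introduction

Dependency pairs (DPs) [1, 5, 6] are the standard method for automated termination proofs of term rewrite systems. A *chain criterion* translates the system into a DP problem, and *processors* then simplify this problem until nothing is left to prove. For probabilistic term rewrite systems (PTRSs) [2, 4], the corresponding question is *almost-sure termination* (AST, or iAST for innermost rewriting): does every computation stop with probability 1?

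A first probabilistic DP framework was given by Kassing and Giesl [9]. *Annotated dependency pairs* (ADPs) were then introduced for innermost rewriting in [8], extended to full rewriting in [10], and unified in [11]. The main result of [11] is the correctness of this framework. It is spread over the theorems of its Sect. 3 and 4:

- **(I)** A PTRS is iAST iff its canonical ADP problem is iAST. For non-duplicating PTRSs, the same holds for AST.
- **(II)** The dependency graph, usable terms, reduction pair, and probability removal processors are sound and complete for AST and iAST. The usable rules and subterm criterion processors are sound and complete for iAST.

The difficulty lies in the soundness claims of (II). In a *chain tree*, every infinite path must rewrite at annotations infinitely often, and this property can be lost when a processor erases annotations. Therefore, [11] first proves a Partition Lemma and, by induction on the number of annotations, a Starting Lemma. The dependency graph processor then needs a relabeling construction and nested inductions over the components of the graph. The reduction pair processor needs a five-stage argument, modeled on [12], with truncated trees, weighted sets of witnesses, and a zero-one argument. We know of no simpler proof in the literature.

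In this paper we prove (I) and (II) without these constructions. We use only König's lemma and basic properties of probability measures. The transformational processors of [11, Sect. 5] are a separate extension of the framework and are not treated here. Two details of the statements in [11] need comment: we spell out the laws for algebras that are used there implicitly (Remark 4.7), and we correct a converse implication for probability removal (Remark 4.11).

Sect. 2 fixes notation. Sect. 3 presents ADPs, the chain criterion, and our two structural lemmas. Sect. 4 treats the processors. Proofs of a few lines are given in place. The others are sketched in the main part and given in full in App. A. The simplification comes from the following points:

- We remove the side condition on chain trees once and for all (Lemma 3.5). This is the argument behind Egorov's theorem. Cutting a tree with a summable error is also the idea of the Partition Lemma in [11].
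- We extract an ordinary DP chain, called a *thread*, from each individual path (Lemma 3.7). In [11], such chains are extracted for ADPs whose probabilities are all 1. We show that threads suffice for arbitrary probabilities (Lemma 4.2). This is our main new step, and it makes the classical arguments of [1] applicable.
- We replace the five-stage argument by one estimate (Lemma 4.8). It adapts the exponential transformation used by Huang, Fu, and Chatterjee [7] for probabilistic loops.

Our arguments for the chain criterion, for completeness, and for lifting inequalities from ADPs to rewrite steps are condensed versions of those in [11]. The size measure for the subterm criterion is also taken from there.

## 2. Preliminaries

We recall ordinary rewriting in Sect. 2.1 and probabilistic rewriting in Sect. 2.2. A statement with "(innermost)" or "(i)" stands for two statements, one for each strategy.

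### 2.1. Term Rewriting and Dependency Pairs

We use the notation of [3] for terms, positions, and substitutions. The signature $\Sigma$ is finite and contains a constant. The root symbols of left-hand sides are called *defined*. Each defined symbol $f$ has a fresh copy $f^\sharp$, also written $F$. For a term $t=f(t_1,\dots,t_n)$ over $\Sigma$, let $t^\sharp=f^\sharp(t_1,\dots,t_n)$.

For a set of rules $\mathcal R$, let $\mathtt{NF}_{\mathcal R}$ be the set of normal forms and $\mathtt{ANF}_{\mathcal R}$ the set of terms whose proper subterms are normal forms. Both sets depend only on the left-hand sides. A step is *innermost* if its redex $\ell\sigma$ is in $\mathtt{ANF}_{\mathcal R}$. In that case, $\sigma$ maps the variables of $\ell$ to normal forms.

Let $\mathcal Q$ be a set of rules of the form $\ell^\sharp\to t^\sharp$. A $(\mathcal Q,\mathcal R)$-*chain* is a sequence $t_0^\sharp,t_1^\sharp,\dots$ in which each term rewrites to the next by one $\mathcal Q$-step at the root, followed by finitely many $\mathcal R$-steps. It is *innermost* if all its redexes are in $\mathtt{ANF}_{\mathcal R}$. The DP problem $(\mathcal Q,\mathcal R)$ is *(innermost) terminating* if it has no infinite (innermost) chain.

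### 2.2. Probabilistic Rewriting

A PTRS $\mathcal R$ is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$. Here, $\ell$ is not a variable, all variables of the $r_j$ occur in $\ell$, and the $p_j>0$ sum to 1. If $s|_\pi=\ell\sigma$, then $s$ rewrites to the multiset $\{p_j:s[r_j\sigma]_\pi\}_{1\le j\le k}$. The PTRS is *non-duplicating* if no variable occurs more often in an $r_j$ than in the corresponding $\ell$.

A *probability tree* $\mathfrak T$ is a finitely branching rooted tree with a weight $p_v>0$ at each node $v$. The root has weight 1, and the weight of an inner node is the sum of the weights of its children. Such a tree has countably many nodes.

A *path* starts at the root and is infinite or ends in a leaf. Moving from $v$ to its child $w$ with probability $p_w/p_v$ defines the usual probability measure $\Pr$ on paths. Thus,
$$|\mathfrak T|=\sum_{v\text{ leaf}}p_v$$
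is the probability that the path is finite. "Almost every path" means every path outside a set of probability 0.

An (innermost) *rewrite sequence tree* (RST) is a probability tree with a term $t_v$ at each node, such that each inner node performs an (innermost) step from $t_v$ to $\{p_w/p_v:t_w\mid w\text{ child of }v\}$. Leaves need not carry normal forms. $\mathcal R$ is *(i)AST* if $|\mathfrak T|=1$ for all its (innermost) RSTs.

## 3. Probabilistic Annotated Dependency Pairs

Def. 3.1–3.3 are those of [11]. We phrase them so that the fate of each single annotation is visible.

### 3.1. Rewriting with ADPs

An *annotated term* $s$ consists of a term $\flat(s)$ and a set $\mathrm{Ann}(s)$ of positions of defined symbols, its *annotations*. The *call* at $\tau\in\mathrm{Ann}(s)$ is
$$s\langle\tau\rangle=(\flat(s)|_\tau)^\sharp .$$
In examples, annotated symbols are capitalized. So $\mathsf{D}(\mathsf{G})$ has the calls $\mathsf{D}(\mathsf{g})$ and $\mathsf{G}$.

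**Definition 3.1 (ADP, ADP Problem).** An *ADP* $\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m$ is a probabilistic rule whose right-hand sides $r_j$ are annotated terms, together with a *flag* $m\in\{\mathsf{true},\mathsf{false}\}$. Its annotations and calls are those of the $r_j$. An *ADP problem* $\mathcal P$ is a finite set of ADPs. The *canonical* problem $\mathcal{DP}(\mathcal R)$ arises from $\mathcal R$ by annotating all defined symbols in right-hand sides and setting all flags to $\mathsf{true}$.

We write $\flat(\mathcal P)$ for the result of erasing all annotations and keeping the flags. The ordinary rewrite system $\mathrm{np}(\mathcal P)$ consists of the rules $\ell\to\flat(r_j)$ of all ADPs with flag $\mathsf{true}$.

**Definition 3.2 (Rewriting with ADPs).** A step from $s$ to $\{p_1:t_1,\dots,p_k:t_k\}$ is given by

- an ADP $\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m\in\mathcal P$, a position $\pi$, and a substitution $\sigma$ with $\flat(s)|_\pi=\ell\sigma$, and
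- partial functions $\varphi_1,\dots,\varphi_k$ (*variable reposition functions*), where $\varphi_j$ maps variable positions of $\ell$ to positions of the same variable in $r_j$.

It is an **a**-*step* if $\pi\in\mathrm{Ann}(s)$. We set $\flat(t_j)=\flat(s)[\flat(r_j)\sigma]_\pi$. The *residual* of $\tau\in\mathrm{Ann}(s)$ in $t_j$ is

- $\tau$, if $\tau$ is orthogonal to $\pi$,
- $\tau$, if $\tau$ is strictly above $\pi$ and $m=\mathsf{true}$,
- $\pi.\varphi_j(\rho).\chi$, if $\tau=\pi.\rho.\chi$ and $\varphi_j(\rho)$ is defined.

In all other cases, including $\tau=\pi$, there is no residual. The set $\mathrm{Ann}(t_j)$ consists of the residuals and, for an **a**-step, of the *created* annotations $\pi.\rho$ with $\rho\in\mathrm{Ann}(r_j)$. The step is *innermost* if $\ell\sigma\in\mathtt{ANF}_{\mathcal P}$ and all $\varphi_j$ are nowhere defined.

The definition directly yields the following description of calls.

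> **(C)** A created annotation $\pi.\rho$ has the call $r_j\langle\rho\rangle\sigma$. When an annotation strictly above $\pi$ passes to its residual, its call is rewritten below the root by the rule $\ell\to\flat(r_j)$ of $\mathrm{np}(\mathcal P)$. When any other annotation passes to its residual, its call is unchanged.

### 3.2. Chains

**Definition 3.3 ($\mathcal P$-Tree, Chain Tree).** An (innermost) *$\mathcal P$-tree* is defined like an (innermost) RST, but with annotated terms and the steps of Def. 3.2. We fix the data of the step at each inner node and identify the node with its step. A *chain tree* (CT) is a $\mathcal P$-tree in which every infinite path has infinitely many **a**-steps. $\mathcal P$ is *(i)AST* if $|\mathfrak T|=1$ for all its (innermost) CTs.

**Theorem 3.4 (Chain Criterion).** *A PTRS $\mathcal R$ is iAST iff $\mathcal{DP}(\mathcal R)$ is iAST. A non-duplicating PTRS $\mathcal R$ is AST iff $\mathcal{DP}(\mathcal R)$ is AST.*

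*Proof Sketch.* Erasing annotations turns a CT into an RST. Conversely, an RST can be annotated so that all its steps are **a**-steps. ∎

The next lemma lets us work with arbitrary $\mathcal P$-trees. Hence, our soundness proofs never have to check that a modified tree is still a CT.

**Lemma 3.5 (Pruning Lemma).** *$\mathcal P$ is (i)AST iff in every (innermost) $\mathcal P$-tree, almost every path has only finitely many **a**-steps.*

*Proof Sketch.* For each $k$, set a generous deadline for the $k$-th **a**-step and cut all paths that miss it. ∎

### 3.3. Threads

**Definition 3.6 (Thread).** Consider a path of a $\mathcal P$-tree. A step $u$ *triggers* a later step $v$ if $u$ creates an annotation which, after passing to residuals in all steps between $u$ and $v$, is the redex position of $v$. A *thread* is an infinite sequence $v_0,v_1,\dots$ of steps on the path where each $v_i$ triggers $v_{i+1}$. For each $i$ we fix an annotation that witnesses this. Together with its residuals, it forms the $i$-th *link*. A *tail* of the thread is a thread $v_n,v_{n+1},\dots$

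Let $v_i$ use the ADP $\alpha_i$ with left-hand side $\ell_i$ and the substitution $\sigma_i$. Let $c_i$ be the call of $\alpha_i$ that creates the $i$-th link. By (C),
$$c_i\sigma_i\;\to^*_{\mathrm{np}(\mathcal P)}\;\ell_{i+1}^\sharp\sigma_{i+1}. \tag{1}$$
This reduction consists of exactly those steps between $v_i$ and $v_{i+1}$ that take place strictly below the link. In an innermost tree, all its redexes and all $\ell_i\sigma_i$ are in $\mathtt{ANF}_{\mathcal P}\subseteq\mathtt{ANF}_{\mathrm{np}(\mathcal P)}$.

**Lemma 3.7 (Thread Lemma).** *A path has infinitely many **a**-steps iff it contains a thread.*

*Proof.* A thread consists of **a**-steps. Conversely, suppose that the path has infinitely many **a**-steps. An annotation has at most one residual in the next term, and none if it is the redex position. So it leads to at most one **a**-step. Hence, each step triggers only finitely many steps, and only finitely many **a**-steps stem from annotations of the start term. Every other **a**-step is triggered by an earlier one. Thus, infinitely many steps are reachable from finitely many in a finitely branching acyclic graph, and König's lemma yields a thread. ∎

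**Example 3.8.** With the ADPs $\mathsf f\to\{1:\mathsf c(\mathsf F,\mathsf G)\}^{\mathsf{true}}$ and $\mathsf g\to\{1:\mathsf G\}^{\mathsf{true}}$, a path can alternate forever between **a**-steps with the first and the second ADP. Every thread, however, eventually uses only one of them.

## 4. The Probabilistic ADP Framework

A *processor* maps $\mathcal P$ to a set $\{\mathcal P_1,\dots,\mathcal P_n\}$ of ADP problems, where $n\ge0$. It is *sound* if (i)AST of all $\mathcal P_i$ implies (i)AST of $\mathcal P$, and *complete* if the converse holds. All problems returned by the processors below have the following form.

**Definition 4.1 (Weakening).** A *weakening* $\mathcal P'=\{\alpha'\mid\alpha\in\mathcal P\}$ is obtained by erasing some (possibly no) annotations of each ADP $\alpha$ and possibly setting its flag to $\mathsf{false}$. It *keeps* a thread if for every $i$,

- the annotation of $\alpha_i$ that creates the $i$-th link is not erased, and
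- all ADPs used in the reduction (1) retain the flag $\mathsf{true}$.

**Lemma 4.2 (Replay Lemma).** *Let $\mathcal P_1,\dots,\mathcal P_n$ be weakenings of $\mathcal P$. Replacing $\mathcal P$ by $\{\mathcal P_1,\dots,\mathcal P_n\}$ is complete for (i)AST. It is also sound if in every (innermost) $\mathcal P$-tree, on almost every path, each thread has a tail that is kept by some $\mathcal P_i$.*

*Proof Sketch.* *Soundness:* Replay the subtree at a node $v$ with $\mathcal P_i$ instead of $\mathcal P$. A kept thread that starts in $v$ survives, so the paths with such a thread have probability 0. There are only countably many pairs $(v,i)$.

*Completeness:* Restoring annotations and flags preserves all **a**-steps. ∎

So for each processor it only remains to inspect threads.

### 4.1. Dependency Graph Processor

Let $c$ be a call of an ADP with left-hand side $\ell$, and let $\beta\in\mathcal P$ have the left-hand side $\ell'$. We say that $c$ *reaches* $\beta$ if $c\sigma\to^*_{\mathrm{np}(\mathcal P)}\ell'^\sharp\sigma'$ for some substitutions $\sigma,\sigma'$. In the innermost case, the reduction must be innermost and $\ell\sigma,\ell'\sigma'$ must be in $\mathtt{ANF}_{\mathcal P}$. By (1), in every thread $c_i$ reaches $\alpha_{i+1}$.

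The (innermost) *dependency graph* has the nodes $\mathcal P$ and an edge from $\alpha$ to $\beta$ if some call of $\alpha$ reaches $\beta$. Its *SCCs* are the strongly connected components that contain at least one edge.

**Theorem 4.3 (Dependency Graph Processor).** *Replacing $\mathcal P$ by the problems $\mathcal S\cup\flat(\mathcal P\setminus\mathcal S)$, where $\mathcal S$ ranges over the SCCs of the (innermost) dependency graph, is sound and complete for (i)AST.*

*Proof.* The ADPs $\alpha_0,\alpha_1,\dots$ of a thread form an infinite walk in this finite graph. So some tail stays in one SCC $\mathcal S$, and $\mathcal S\cup\flat(\mathcal P\setminus\mathcal S)$ keeps this tail. Apply Lemma 4.2. ∎

### 4.2. Usable Terms Processor

An annotation of an ADP is (innermost) *usable* if its call reaches an ADP that has an annotation.

**Theorem 4.4 (Usable Terms Processor).** *Erasing all annotations that are not (innermost) usable is sound and complete for (i)AST.*

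*Proof.* In a thread, $c_i$ reaches $\alpha_{i+1}$, which has an annotation because it creates the next link. So every thread is kept. Apply Lemma 4.2. ∎

### 4.3. Usable Rules Processor

The *usable symbols* form the smallest set with the following two properties:

- It contains all function symbols strictly below the roots of calls of $\mathcal P$.
- If it contains the root of $\ell$ for a rule $\ell\to r\in\mathrm{np}(\mathcal P)$, then it contains all function symbols of $r$.

An ADP is *usable* if its flag is $\mathsf{true}$ and the root of its left-hand side is usable. This is the recursive definition of [11], written as a closure.

**Theorem 4.5 (Usable Rules Processor).** *Setting the flags of all non-usable ADPs to $\mathsf{false}$ is sound and complete for iAST.*

*Proof Sketch.* As for ordinary DPs [1], the reduction (1) applies only usable rules. ∎

### 4.4. Reduction Pair Processor

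This processor interprets terms in a barycentric algebra [2, 11], where expected values can be formed.

**Definition 4.6 (Algebras).** Let $A$ be a set with addition, multiplication by probabilities, and relations $\succcurlyeq$ and $\succ$. Let $\mathcal A$ interpret every $n$-ary symbol $f$, including the copies marked with $\sharp$, by a function $f_{\mathcal A}:A^n\to A$. We call $\mathcal A$ a *weakly monotonic, collapsible, barycentric algebra* if the following holds, where the $p_j$ are probabilities with sum 1.

- **(A1)** $(A,+,0)$ is a commutative monoid, $p(a+b)=pa+pb$, and $\sum_jp_ja=a$.
- **(A2)** $\succcurlyeq$ is a preorder with $a\succcurlyeq0$ for all $a$. Addition, multiplication by a probability, and all $f_{\mathcal A}$ are monotonic w.r.t. $\succcurlyeq$. Moreover, $a\succ b$ and $a'\succcurlyeq b'$ imply $a+a'\succ b+b'$.
- **(A3)** Each $f_{\mathcal A}$ is concave in each argument: $f_{\mathcal A}(\dots,\sum_jp_ja_j,\dots)\succcurlyeq\sum_jp_jf_{\mathcal A}(\dots,a_j,\dots)$.
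- **(A4)** There is a concave $g:A\to\mathbb R_{\ge0}$ such that $a\succcurlyeq b$ implies $g(a)\ge g(b)$, and $a\succ b$ implies $g(a)\ge g(b)+1$.

**Remark 4.7.** The definition in [11] leaves the arithmetic laws implicit, and it phrases monotonicity and collapsibility for values of terms. The proof there uses the laws above, also for sums and expected values. In addition, [11] requires $g$ to map into $\mathbb N$, which we do not need.

Multilinear polynomial interpretations with natural coefficients satisfy Def. 4.6 with $A=\mathbb R_{\ge0}$, $g=\mathrm{id}$, and $a\succ b$ iff $a\ge b+1$. For matrix interpretations, take $A=\mathbb R_{\ge0}^d$ with the componentwise order, let $g$ be the first component, and let $\succ$ additionally require a gap of 1 in that component.

The *$\sharp$-sum* of an annotated term is
$$\mathcal A^\sharp(s)=\sum_{\tau\in\mathrm{Ann}(s)}\mathcal A(s\langle\tau\rangle).$$
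Inequalities for ADPs are required for all ground instances. To evaluate the terms in a tree, we read every variable as one fixed constant. The following lemma contains all the quantitative reasoning that we need.

**Lemma 4.8 (Descent Lemma).** *Let $X$ map the nodes of a probability tree to $\mathbb R_{\ge0}$, such that $X(v)\ge\sum_{w}\frac{p_w}{p_v}X(w)$ for each inner node $v$, where $w$ ranges over its children. Let $q>0$, and let $B$ be a set of nodes $v$ that each have a child $w$ with $p_w/p_v\ge q$ and $X(w)\le X(v)-1$. Then almost every path visits $B$ only finitely often.*

*Proof Sketch.* For $\lambda>0$, the expectation of $e^{-\lambda X}\le1$ never decreases, and at nodes of $B$ it grows by a fixed factor. Hence, the number of visits is finite with probability at least $e^{-\lambda X(\mathrm{root})}$. Let $\lambda\to0$. ∎

**Theorem 4.9 (Reduction Pair Processor).** *Let $\mathcal A$ be as in Def. 4.6 and let $\mathcal P=\mathcal P_\succcurlyeq\uplus\mathcal P_\succ$. Suppose that every ADP $\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m\in\mathcal P$ satisfies the following:*

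- **(R1)** $\mathcal A(\ell^\sharp)\succcurlyeq\sum_jp_j\,\mathcal A^\sharp(r_j)$.
- **(R2)** *If the ADP is in $\mathcal P_\succ$, then there is a $j$ such that $\mathcal A(\ell^\sharp)\succ\mathcal A^\sharp(r_j)$ and, if $m=\mathsf{true}$, also $\mathcal A(\ell)\succcurlyeq\mathcal A(\flat(r_j))$.*
- **(R3)** *If $m=\mathsf{true}$, then $\mathcal A(\ell)\succcurlyeq\sum_jp_j\,\mathcal A(\flat(r_j))$.*

*Then replacing $\mathcal P$ by $\mathcal P_\succcurlyeq\cup\flat(\mathcal P_\succ)$ is sound and complete for (i)AST.*

*Proof Sketch.* By Lemma 4.8 with $X(v)=g(\mathcal A^\sharp(t_v))$, almost every path has only finitely many **a**-steps with $\mathcal P_\succ$. On such a path, every thread has a tail within $\mathcal P_\succcurlyeq$. ∎

### 4.5. Probability Removal Processor

Let $\mathrm{dp}(\mathcal P)$ consist of all rules $\ell^\sharp\to c$, where $c$ is a call of an ADP in $\mathcal P$ with left-hand side $\ell$.

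**Theorem 4.10 (Probability Removal Processor).** *Let all ADPs in $\mathcal P$ have the form $\ell\to\{1:r\}^m$. Then $\mathcal P$ is AST iff there is no infinite $(\mathrm{dp}(\mathcal P),\mathrm{np}(\mathcal P))$-chain. It is iAST iff there is no such chain with all redexes in $\mathtt{ANF}_{\mathcal P}$. In particular, if this DP problem is (innermost) terminating, then replacing $\mathcal P$ by the empty set of problems is sound and complete for (i)AST.*

*Proof Sketch.* Threads yield chains by (1), and chains can be executed as threads. ∎

**Remark 4.11.** In [11] it is also stated that iAST of $\mathcal P$ implies innermost termination of this DP problem. For that implication, "innermost" has to refer to all left-hand sides of $\mathcal P$, as in Thm. 4.10. To see this, consider
$$\mathsf f(\mathsf a)\to\{1:\mathsf F(\mathsf a)\}^{\mathsf{true}},\qquad \mathsf a\to\{1:\mathsf b\}^{\mathsf{false}}.$$
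This problem is iAST, because the first ADP is never applicable in an innermost step and the second creates no annotation. But $\mathsf a$ is a normal form of $\mathrm{np}(\mathcal P)$, so $\mathsf F(\mathsf a),\mathsf F(\mathsf a),\dots$ is an infinite innermost chain. Termination proofs that use the processor are not affected.

### 4.6. Subterm Criterion

A *simple projection* [6] selects an argument position $i$ for each $f^\sharp$ of positive arity and sets $\mathit{proj}(f^\sharp(t_1,\dots,t_n))=t_i$. For constants, $\mathit{proj}(f^\sharp)=f^\sharp$. We write $s\trianglerighteq t$ if $t$ is a subterm of $s$, and $s\triangleright t$ if it is a proper one.

**Theorem 4.12 (Subterm Criterion).** *Let every term in $\mathcal P$ have at most one annotation. Suppose that $\mathit{proj}(\ell^\sharp)\trianglerighteq\mathit{proj}(c)$ for every ADP with left-hand side $\ell$ and each of its calls $c$. Let $\mathcal P_\triangleright$ consist of ADPs where $\triangleright$ holds for at least one call. Then replacing $\mathcal P$ by $(\mathcal P\setminus\mathcal P_\triangleright)\cup\flat(\mathcal P_\triangleright)$ is sound and complete for iAST.*

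*Proof Sketch.* Replay the tree from the start of a thread with a single annotation, and apply Lemma 4.8 to the size of the projected call. ∎

## 5. Conclusion

Thm. 3.4 establishes (I), and the theorems of Sect. 4 establish (II). The proof rests on one characterization: an ADP problem is (i)AST iff in each of its (innermost) trees, almost no path contains a thread. Threads are ordinary DP chains, so processors that ignore probabilities are sound for the same reasons as in the non-probabilistic setting. Only the reduction pair processor and the subterm criterion need a probabilistic estimate, and they share it.

## A. Proofs

**Proof of Theorem 3.4 (Chain Criterion).**

*Completeness:* Erasing the annotations of an (innermost) CT gives an (innermost) RST with the same weights.

*Soundness:* Given an (innermost) RST, annotate all defined symbols of its start term and perform the same steps with the canonical ADPs. For full rewriting, choose each $\varphi_j$ onto the variable positions of $r_j$. This is possible because $\mathcal R$ is non-duplicating.

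We claim that every subterm that has a defined root and is not a normal form is annotated at its root. This holds for the start term. Consider such a subterm after a step at position $\pi$.

- If it is orthogonal to $\pi$ or strictly above $\pi$, then the subterm at this position had the same root and was not a normal form before the step. Its annotation survives, since all flags are $\mathsf{true}$.
- If its root belongs to $r_j$, then it is annotated. Indeed, by the claim for the previous term, the step is an **a**-step.
- Otherwise, it lies inside the substitution. For innermost steps this is impossible. For full rewriting, by surjectivity of $\varphi_j$ it inherits the annotation of an identical subterm.

So all steps are **a**-steps, and we obtain an (innermost) CT with the same weights. ∎

**Proof of Lemma 3.5 (Pruning Lemma).**

*If:* Every infinite path of a CT has infinitely many **a**-steps. So the infinite paths have probability 0.

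*Only if:* Suppose that in some (innermost) $\mathcal P$-tree, the set $I$ of paths with infinitely many **a**-steps has probability $\delta>0$. Let $S_n$ count the **a**-steps among the first $n$ steps of a path. For fixed $k\ge1$, the events $I\cap\{S_n<k\}$ decrease to $\varnothing$ as $n\to\infty$. So there is an $n_k$ with
$$\Pr(I\cap\{S_{n_k}<k\})\le\delta\,2^{-k-1}.$$
For every $k$, delete the descendants of all nodes of depth $n_k$ that are reached with fewer than $k$ **a**-steps. Every infinite path of the remaining tree $\mathfrak T'$ satisfies $S_{n_k}\ge k$ for all $k$. Hence, $\mathfrak T'$ is an (innermost) CT.

The paths of $I$ that were cut have probability at most $\sum_{k\ge1}\delta\,2^{-k-1}=\delta/2$. The other paths of $I$ avoid all leaves of $\mathfrak T'$. Thus, $|\mathfrak T'|\le1-\delta/2$, and $\mathcal P$ is not (i)AST. ∎

**Proof of Lemma 4.2 (Replay Lemma).** A weakening has the same left-hand sides as $\mathcal P$, so it has the same innermost redexes.

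*Completeness:* Take an (innermost) CT of $\mathcal P_i$. Starting from the same term, perform its steps with the original ADPs instead of their weakened versions. By induction on the depth, each node carries the same underlying term and at least the same annotations as before. So every **a**-step remains an **a**-step, and we obtain an (innermost) CT of $\mathcal P$ with the same weights.

*Soundness:* Let all $\mathcal P_i$ be (i)AST and let $\mathfrak T$ be an (innermost) $\mathcal P$-tree. For an inner node $v$ and a weakening $\mathcal P'$, we define the *replay* $\mathfrak T[v,\mathcal P']$. It consists of $v$ and its descendants, with all weights divided by $p_v$. Its start term is $\flat(t_v)$, annotated only at the redex position of $v$. Each step uses $\alpha'$ instead of $\alpha$, with the same $\pi$, $\sigma$, and $\varphi_j$. The underlying terms do not change, so this is an (innermost) $\mathcal P'$-tree. Its path measure is that of $\mathfrak T$, conditioned on passing through $v$. Moreover:

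> **(K)** A thread that starts in $v$ and is kept by $\mathcal P'$ is also a thread of $\mathfrak T[v,\mathcal P']$.

Indeed, its first step is an **a**-step of the replay by construction. Whenever one of its steps is an **a**-step of the replay, that step still creates the next link. This link has the same residuals as in $\mathfrak T$, since all ADPs applied strictly below it retain the flag $\mathsf{true}$. So the next step of the thread is an **a**-step of the replay as well.

Let $N_{v,i}$ be the set of paths of $\mathfrak T$ through $v$ that have infinitely many **a**-steps in $\mathfrak T[v,\mathcal P_i]$. By Lemma 3.5 for $\mathcal P_i$, we have $\Pr(N_{v,i})=0$. By Lemma 3.7, every path with infinitely many **a**-steps in $\mathfrak T$ contains a thread. By the hypothesis and (K), all these paths, except for a set of probability 0, lie in $\bigcup_{v,i}N_{v,i}$. This countable union has probability 0. By Lemma 3.5, $\mathcal P$ is (i)AST. ∎

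**Proof of Theorem 4.5 (Usable Rules Processor).** Consider the reduction (1) for a thread of an innermost tree. We claim that in each of its terms, every proper subterm outside $\mathtt{NF}_{\mathcal P}$ has a usable root. This holds for $c_i\sigma_i$, since $\sigma_i$ maps the variables of $c_i$ to normal forms.

Suppose that the claim holds before a step. Then the redex has a usable root and the applied ADP has the flag $\mathsf{true}$. So this ADP and all symbols of its right-hand sides are usable. After the step, a proper subterm outside $\mathtt{NF}_{\mathcal P}$ cannot lie inside the substitution, as the step is innermost. So either its root belongs to the right-hand side, or it is orthogonal to or strictly above the redex. In the latter cases, the subterm at this position had the same root and was not a normal form before. This proves the claim.

Hence, (1) applies only usable ADPs, and every thread is kept. Apply Lemma 4.2. ∎

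**Proof of Lemma 4.8 (Descent Lemma).** Fix $\lambda>0$ and let $\gamma=1+q\lambda^2/2$. We have $e^x\ge1+x$ for all $x$, and $e^x\ge1+x+\lambda^2/2$ for $x\ge\lambda$. So for every inner node $v$,
$$\sum_w\frac{p_w}{p_v}\,e^{\lambda(X(v)-X(w))}\;\ge\;\begin{cases}\gamma,&\text{if }v\in B,\\ 1,&\text{otherwise.}\end{cases}$$
Let $b(v)$ count the nodes of $B$ strictly above $v$, and let $Y(v)=\gamma^{-b(v)}e^{-\lambda X(v)}$. The inequality says that $Y(v)\le\sum_w\frac{p_w}{p_v}Y(w)$. Let $u_n$ be the node of a random path after $n$ steps, or its leaf if the path ends earlier. By induction on $n$,
$$e^{-\lambda X(\mathrm{root})}\;\le\;\mathbb E[Y(u_n)]\;\le\;\mathbb E[\gamma^{-b(u_n)}].$$
The values $\gamma^{-b(u_n)}$ lie in $[0,1]$, and they decrease to 0 on every path that visits $B$ infinitely often. Letting $n\to\infty$, bounded convergence gives
$$e^{-\lambda X(\mathrm{root})}\le\Pr(B\text{ is visited finitely often}).$$
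Now let $\lambda\to0$. ∎

**Proof of Theorem 4.9 (Reduction Pair Processor).** Consider a step from $s$ to $\{p_1:t_1,\dots,p_k:t_k\}$ as in Def. 3.2. We split the $\sharp$-sums as
$$\mathcal A^\sharp(s)=R+U+O,\qquad\mathcal A^\sharp(t_j)=R_j+U_j+O_j,$$
where empty sums are 0.

- *The redex.* $R$ comes from the annotation at $\pi$, and $R_j$ from the created annotations. For an **a**-step, (C) and (R1) give $R\succcurlyeq\sum_jp_jR_j$. For other steps, $R=R_j=0$.

- *Above the redex.* If $m=\mathsf{false}$, let $U=U_j=0$. Otherwise, $U$ comes from the annotations strictly above $\pi$, and $U_j$ from their residuals. Their calls have the form $C[\ell\sigma]$ and $C[\flat(r_j)\sigma]$ for contexts $C$. By (A2) and (A3), $a\succcurlyeq\sum_jp_ja_j$ implies $f_{\mathcal A}(\dots,a,\dots)\succcurlyeq\sum_jp_jf_{\mathcal A}(\dots,a_j,\dots)$. So (R3) extends to contexts by induction, and $U\succcurlyeq\sum_jp_jU_j$.

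- *The rest.* $O$ and $O_j$ come from all remaining annotations. By (C), each annotation counted in $O_j$ is the residual of one counted in $O$ with the same call. Different ones stem from different annotations, since each annotation has at most one residual in $t_j$. As all summands are $\succcurlyeq0$, we get $O\succcurlyeq O_j$ for all $j$, and thus $O\succcurlyeq\sum_jp_jO_j$.

Adding up yields
$$\mathcal A^\sharp(s)\succcurlyeq\sum_jp_j\,\mathcal A^\sharp(t_j).$$
For an **a**-step with an ADP from $\mathcal P_\succ$, take $j$ as in (R2). Then $R\succ R_j$, and $U\succcurlyeq U_j$ by monotonicity. Together with $O\succcurlyeq O_j$, this gives $\mathcal A^\sharp(s)\succ\mathcal A^\sharp(t_j)$.

Now take any $\mathcal P$-tree. Let $X(v)=g(\mathcal A^\sharp(t_v))$, let $B$ be the set of **a**-steps with ADPs from $\mathcal P_\succ$, and let $q$ be the least probability in $\mathcal P$. By (A4), the hypotheses of Lemma 4.8 hold. So almost every path visits $B$ only finitely often. On such a path, each thread has a tail whose ADPs $\alpha_i$ are all in $\mathcal P_\succcurlyeq$, and $\mathcal P_\succcurlyeq\cup\flat(\mathcal P_\succ)$ keeps this tail. Apply Lemma 4.2. ∎

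**Proof of Theorem 4.10 (Probability Removal Processor).** Every $\mathcal P$-tree is a single path. So by Lemmas 3.5 and 3.7, $\mathcal P$ fails to be (i)AST iff some (innermost) $\mathcal P$-tree contains a thread. By (1), a thread yields the infinite chain $\ell_0^\sharp\sigma_0,\ell_1^\sharp\sigma_1,\dots$ In the innermost case, all its redexes are in $\mathtt{ANF}_{\mathcal P}$.

Conversely, take an infinite chain and start with its first term, annotated only at the root. We maintain an annotation $\tau$ whose call is the current term of the chain, and we use nowhere defined functions $\varphi_j$.

- For a step with $\mathrm{np}(\mathcal P)$, apply the corresponding ADP strictly below $\tau$. Its flag is $\mathsf{true}$, so $\tau$ survives.
- For a step with $\ell^\sharp\to r\langle\rho\rangle\in\mathrm{dp}(\mathcal P)$, apply the ADP $\ell\to\{1:r\}^m$ at $\tau$ and continue with the annotation $\tau.\rho$.

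The steps of the second kind form a thread. If all redexes of the chain are in $\mathtt{ANF}_{\mathcal P}$, then the tree is innermost.

The last claim of the theorem follows from $\mathtt{ANF}_{\mathcal P}\subseteq\mathtt{ANF}_{\mathrm{np}(\mathcal P)}$. ∎

**Proof of Theorem 4.12 (Subterm Criterion).** Let $v$ be an inner node of an innermost $\mathcal P$-tree $\mathfrak T$. Consider the replay $\mathfrak T[v,\mathcal P]$ for the weakening that changes nothing. We claim that each of its terms has at most one annotation, and that the projection of its call is a normal form. Here, constants $f^\sharp$ count as normal forms. The claim holds at the root, since the redex of $v$ is in $\mathtt{ANF}_{\mathcal P}$. It is preserved by both kinds of steps:

- A step that is not an **a**-step either removes the annotation or leaves the projected call unchanged. This follows from (C), since a normal form cannot be rewritten.
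- An **a**-step replaces the call $\ell^\sharp\sigma$ in each child by at most one call $c\sigma$, and $\mathit{proj}(\ell^\sharp\sigma)\trianglerighteq\mathit{proj}(c\sigma)$. If the ADP is in $\mathcal P_\triangleright$, then $\triangleright$ holds for some child.

Let $X$ be the size of the projected call, or 0 if there is no annotation. Then $X$ never increases along an edge. By Lemma 4.8, with $q$ the least probability in $\mathcal P$, almost every path of $\mathfrak T[v,\mathcal P]$ has only finitely many **a**-steps with ADPs from $\mathcal P_\triangleright$.

By (K), every thread that starts in $v$ is a thread of this replay. There are only countably many nodes $v$. So on almost every path of $\mathfrak T$, each thread has a tail whose ADPs $\alpha_i$ are all outside $\mathcal P_\triangleright$. This tail is kept, and Lemma 4.2 applies. ∎
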